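\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\El}{\mathcal{E}}
\DeclareMathOperator{\HK}{HK}

\begin{document}

\title{Irreducible representations of $0$-Hecke monoids\\ of arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the $0$-Hecke monoid of a Coxeter group $W$ of finite rank and let $K$ be a field.
The irreducible representations of $K[M]$ are known when $W$ is finite or affine.
We describe them, together with the prime ideals, for all other irreducible groups $W$.
The representations in which no generator acts as zero are in bijection with the non-trivial
simple representations of a canonical countable quiver without relations, built from the weak
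order on $W$. Each of them is recovered as the column space of a sandwich matrix.
For arbitrary $W$ this yields an analogue of the Clifford--Munn--Ponizovskii theorem, in which
direct products of free semigroups and free abelian groups take the place of maximal subgroups.
The representations that factor through the Hecke--Kiselman monoid of a given mixed graph are
singled out by monomial and binomial relations.
\end{abstract}

\section{Introduction}

A Coxeter system $(W,S)$, with $S$ finite and with Coxeter matrix $(m_{st})$, determines the
$0$-Hecke monoid $M=M(W)$. It is generated by $S$ subject to the relations
\begin{itemize}
\item[(i)] $s^2=s$ for $s\in S$,
\item[(ii)] $sts\cdots=tst\cdots$, with $m_{st}$ letters on each side, for $s\neq t$ and $m_{st}<\infty$.
\end{itemize}
The algebra $K[M]$ over a field $K$ is the Iwahori--Hecke algebra of $W$ at $q=0$.
If $\Theta$ is a finite mixed graph, that is, a simple graph in which some edges are oriented,
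then the underlying graph is the diagram of a simply laced group $W$. The Hecke--Kiselman monoid
$\HK_\Theta$ of Ganyushkin and Mazorchuk \cite{GM} is the quotient of $M(W)$ by the relations
$sts=st$ for the arrows $s\to t$.

Norton \cite{Norton} showed that for finite $W$ all irreducible representations of $M$ are
one-dimensional. For affine $W$ they are understood through the work of Ollivier
\cite{Ollivier}, Vign\'eras \cite{Vigneras}, Abe \cite{Abe}, and He and Nie \cite{HN}, which is
motivated by mod $p$ representations of $p$-adic groups; see also \cite{BL} for affine
nilCoxeter algebras. Wiertel \cite{Wiertel} classified the irreducible representations of
$\HK_\Theta$ for the oriented graphs $\Theta$ such that $K[\HK_\Theta]$ satisfies a polynomial
identity. Using an ideal chain found in \cite{OW}, she showed that for an oriented cycle they
arise either from idempotents or from an infinite cyclic semigroup by means of a sandwich
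matrix. One of the aims stated in \cite{Wiertel} is a better understanding of $0$-Hecke monoids.

All these algebras are PI. In this paper we treat the irreducible Coxeter groups that are
neither finite nor affine, which we call \emph{indefinite}. To our knowledge, no general
classification was available for them. Call a representation \emph{sincere} if no element of
$S$ acts as zero. Our main result, Theorem~\ref{main}, states that \emph{for indefinite $W$ and
any field $K$, the sincere simple $K[M]$-modules are in bijection with the non-trivial simple
representations of a quiver $Q(W)$ without relations}. The same holds for prime ideals. No
restriction on the dimension is made, and $Q(W)$ does not depend on $K$. Finite dimensional
representations of $Q(W)$ give finite dimensional modules. The simple modules of a free algebra
of rank two occur among the parameters, so the problem is always wild. The case of arbitrary
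$W$ and arbitrary support follows in Theorem~\ref{general}. It covers $\HK_\Theta$ for every
unoriented graph, and the group algebras of right-angled Coxeter groups in characteristic
different from $2$. For graphs with arrows our answer is a quiver with explicit relations,
which we do not simplify further.

As in \cite{Wiertel}, we begin with a finite chain of ideals. It is defined by the elementary
roots of Brink and Howlett \cite{BH}. We then find elements, called barriers, across which the
letters of a reduced word cannot be exchanged. This step is related to the Grid Lemma of
Caprace and Przytycki \cite{CM} and to the coned-off Davis complexes of Cashen, Chu and Tao
\cite{CCT1,CCT2}. We prove what we need directly, using ideas about imaginary cones and
dominance from \cite{Fu,DHR}. Between barriers, an interval of the weak order can be read level
by level, much as a word is read through a sliding window in symbolic dynamics. This produces
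the quiver. It is linked to $M$ by the product used in local divisors \cite{DK} and in the
Sch\"utzenberger category \cite{CS}.

We now fix the notation; see \cite{BB} for standard facts. We identify $M$ with the set $W$ and
denote the product of $M$ by $*$. Juxtaposition is the product in $W$, and we write
$u_1\cdot u_2\cdots u_n$ for a product in $W$ in which the lengths $\ell(u_i)$ add up. If
$z=x\cdot u\cdot y$, then $x$ is a \emph{prefix}, $u$ is a \emph{factor} and $y$ is a
\emph{suffix} of $z$. The element $u*v$ has prefix $u$ and suffix $v$, so the ideal $M*u*M$
consists of the elements with factor $u$. The symbol $\leqslant$ denotes the prefix order, or
weak order. Every interval $[1,z]$ is a lattice graded by $\ell$, and multiplication by $x$ maps
$[1,u]$ isomorphically onto $[x,x\cdot u]$. The Bruhat order is always referred to by name.
An element has \emph{full support} if its reduced words contain all letters of $S$. By the
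subword property,
\begin{equation}\label{cofinal}
\parbox{0.85\textwidth}{a product in $M$ of $n$ elements of full support lies above every
element of length at most $n$ in the Bruhat order.}
\end{equation}

A non-empty subset $L\subseteq M$ is \emph{prime} if it is closed under taking factors and for
all $u,v\in L$ there is $h\in M$ with $u*h*v\in L$. If $P$ is a prime ideal of $K[M]$, for
instance the annihilator of a simple module, then $L=M\setminus P$ is prime. We call $L$ and $P$
\emph{sincere} if $S\subseteq L$.

We use the standard geometric representation of $W$, with simple roots $\alpha_s$ and invariant
form $\langle\ ,\ \rangle$, where $\langle\alpha_s,\alpha_s\rangle=1$. The interior of the Tits
cone is an open convex subset of the dual space. Its intersections with the kernels of roots
are the \emph{walls}. They are convex and form a locally finite family. Chambers are identified
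with elements of $W$, all positive roots being positive on the chamber $1$. A chamber is
\emph{adjacent} to the walls containing its faces of codimension one. A sequence of chambers is
\emph{geodesic} if its terms occur in this order on a minimal gallery, that is, on a gallery
crossing no wall twice. For a chamber $p$, let $\El(p)$ be the set of walls $H$ such that no
wall separates $H$ from $p$. The following facts are known: for 1--3 see \cite{BH} and
\cite[Chapter~4]{BB}, for 4 see \cite{NR}, and for 5 see \cite[Proposition~4.2]{Deodhar}.

\begin{proposition}\label{known}
Let $\alpha\neq\beta$ be positive roots.
\begin{enumerate}
\item Their walls meet if and only if $|\langle\alpha,\beta\rangle|<1$. Only finitely many
numbers in $(-1,1)$ are of the form $\langle\alpha,\beta\rangle$.
\item One of their walls separates the other from the chamber $1$ if and only if
$\langle\alpha,\beta\rangle\geqslant1$.
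\item The set $\El(1)$ is finite.
\item The size of a family of pairwise intersecting walls is bounded.
\item If $W$ is irreducible and infinite, then each $\alpha_s$ occurs with non-zero coefficient
in infinitely many roots.
\end{enumerate}
\end{proposition}

Section~\ref{chain} introduces the ideal chain and Section~\ref{barriers} proves that barriers
exist. The quiver is constructed in Section~\ref{quiver}, and the main theorem is proved in
Section~\ref{irreducible}. Dimensions are computed in Section~\ref{dimensions}, and
Section~\ref{example} contains an example. The final section deals with arbitrary Coxeter
groups and with Hecke--Kiselman monoids.

\section{A chain of ideals in $M$}\label{chain}

A minimal gallery can run along a wall for a long time without crossing it. If it is prolonged
at both ends, that wall may be crossed twice. We filter $M$ by the number of such walls. Put
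$$\Delta(p,q)=\{H\in\El(p)\cap\El(q):\ H\text{ does not separate }p\text{ from }q\}.$$
The \emph{defect} of $z\in M$ is $\delta(z)=|\Delta(1,z)|$, so that
$|\Delta(p,q)|=\delta(p^{-1}q)$. For example, in type $\widetilde A_2$ a long gallery in a
strip between two neighbouring parallel walls has defect $2$.

\begin{lemma}\label{convex}
If $(p,m,q)$ is geodesic, then $\El(p)\cap\El(q)\subseteq\El(m)$. Consequently,
$\Delta(o,r)\subseteq\Delta(p,q)$ whenever $(o,p,q,r)$ is geodesic.
\end{lemma}
\begin{proof}
A wall separating $H\in\El(p)\cap\El(q)$ from $m$ would have $p$ and $q$ on the same side as
$H$. It would therefore separate $m$ from both $p$ and $q$, which is impossible.
\end{proof}

Thus $\delta(z)\leqslant\delta(u)$ if $u$ is a factor of $z$, and the sets
$I_k=\{z\in M:\delta(z)<k\}$ form a finite chain of ideals
$$\emptyset=I_0\subseteq I_1\subseteq\cdots\subseteq I_{\delta(1)+1}=M .$$
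We will use the following consequence without comment: if $u$ is a factor of $u'$, $u'$ is a
factor of $z$, and $\delta(u)=\delta(z)$, then $\delta(u')=\delta(z)$.

\begin{lemma}\label{shield}
Assume that $(o,p,q)$ is geodesic and $|\Delta(o,q)|=|\Delta(p,q)|$. If a wall $H$ separates
$o$ from $p$, then some wall $H_1$ separates $p$ from $q$ and also separates $H$ from $q$.
\end{lemma}
\begin{proof}
Finitely many walls separate $H$ from $q$, and separation from $q$ is a transitive relation on
walls. So there is $H_1\in\El(q)$ which equals $H$ or separates $H$ from $q$. A minimal gallery
from $o$ to $q$ through $p$ crosses $H$, and hence it crosses $H_1$. Suppose that it does so
between $o$ and $p$. Then $H_1\in\El(m)$ for a chamber $m$ in that part of the gallery, and
$H_1\in\El(p)$ by Lemma~\ref{convex}. Thus $H_1\in\Delta(p,q)\setminus\Delta(o,q)$, contrary to
the assumption. Hence $H_1$ separates $p$ from $q$. In particular $H_1\neq H$.
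\end{proof}

\begin{proposition}\label{glue}
If $x\cdot w$ and $w\cdot y$ have the same defect as $w$, then
$\ell(xwy)=\ell(x)+\ell(w)+\ell(y)$ and $\delta(xwy)=\delta(w)$.
\end{proposition}
\begin{proof}
Put $(o,p,q,r)=(1,x,xw,xwy)$. If this sequence is not geodesic, then some wall $H$ separates $o$
from $p$ and $q$ from $r$. The wall $H_1$ of Lemma~\ref{shield} then separates $q$ from both $p$
and $r$, although $(p,q,r)$ is geodesic. This proves the first assertion. Next,
$\Delta(p,q)=\Delta(o,q)=\Delta(p,r)$. Every wall in this set belongs to $\El(o)\cap\El(r)$ and
has all four chambers on one side. Hence $\Delta(p,q)=\Delta(o,r)$.
\end{proof}

For $g=a*w$ and $h=w*b$ define $g\circ_wh=a*w*b$. This equals both $a*h$ and $g*b$, so it does
not depend on the choice of $a$ and $b$. The operations $\circ_w$ associate with each other and
with $*$. In the situation of Proposition~\ref{glue} we have
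$(x\cdot w)\circ_w(w\cdot y)=x\cdot w\cdot y$.

\section{Barriers in $M$}\label{barriers}

An element $u$ of full support is a \emph{barrier} if
$$[1,z]=[1,x\cdot u]\cup[x,z]\qquad\text{whenever }z=x\cdot u\cdot y\text{ and }\delta(z)=\delta(u).$$
Clearly, an element that has a barrier of the same defect as a factor is itself a barrier.
Throughout this section $W$ is indefinite.

\begin{theorem}\label{exist}
Every sincere prime subset $L\subseteq M$ contains a barrier of defect $\min\delta(L)$.
\end{theorem}

Let $\nu(w)$ be the least $n$ such that $w$ is a product of $n$ elements of proper standard
parabolic subgroups $W_J$. Every set $W_{J_1}\cdots W_{J_n}$ is closed downwards in the Bruhat
order, so $\nu$ is monotone for that order. The formula $\nu(p,q)=\nu(p^{-1}q)$ defines a
$W$-invariant metric on chambers, and $\nu(p,m)\leqslant\nu(p,q)$ if $(p,m,q)$ is geodesic. For
a wall $H$, let $\nu(p,H)$ be the least distance from $p$ to a chamber adjacent to $H$.

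By Proposition~\ref{known} there is $\varepsilon\in(0,\frac12]$ such that every non-zero value
of $|\langle\alpha,\beta\rangle|$ on roots is at least $\varepsilon$. For a positive non-simple
root $\gamma$ there is $t\in S$ with $\langle\gamma,\alpha_t\rangle>0$, and $t\gamma$ is
positive. Therefore
\begin{equation}\label{descent}
\parbox{0.85\textwidth}{every positive root is taken to a simple root by a sequence of simple
reflections $t$, each lowering the coefficient of $\alpha_t$ by at least $2\varepsilon$.}
\end{equation}
In particular, the non-zero coefficients of positive roots are at least $2\varepsilon$, and
there are finitely many positive roots of bounded height.

\begin{lemma}\label{unbounded}
The function $\nu$ is unbounded.
\end{lemma}
\begin{proof}
Otherwise $W=W_{J_1}\cdots W_{J_n}$ with all $J_i\neq S$. Take $n$ minimal; we may assume that
$J_n=J=S\setminus\{s\}$. The set $W_{J_1}\cdots W_{J_{n-1}}$ meets every coset $wW_J$, so it
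contains the set $W^J$ of shortest coset representatives. To reach a contradiction, it suffices
to show that every element of $W$ lies below an element of $W^J$ in the Bruhat order.

We play the numbers game. Let $\omega(\gamma)$ be the coefficient of $\alpha_s$ in $\gamma$.
Start with $w=1$ and run cyclically through $S$. On reaching $t$, \emph{fire} it if
$\omega(w^{-1}\alpha_t)>0$, that is, replace $w$ by $tw$. This is a longer element of $W^J$.
Firing never stops. Otherwise $\omega(w^{-1}\gamma)\leqslant0$ for all positive $\gamma$, and
$w$ would make negative the infinitely many positive roots on which $\omega>0$.
Firing $t$ does not decrease $\omega(w^{-1}\alpha_{t'})$ for $t'\neq t$, and increases it by at
least $4\varepsilon^2$ if $m_{tt'}>2$. As the diagram is connected, every generator is fired
infinitely often. So every word is eventually a subword of a reduced word for $w$.
\end{proof}

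The next lemma is where affine groups must be excluded.

\begin{lemma}\label{twowalls}
There is a constant $C$ such that for any disjoint walls $H,H'$ there is a chamber $c=c(H,H')$
with the following properties.
\begin{enumerate}
\item[a)] $\nu(c,G)\leqslant C$ for every wall $G$ that meets both $H$ and $H'$.
\item[b)] $\nu(c,p)\leqslant C\big(1+\nu(p,H)+\nu(p,H')\big)$ for every chamber $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $D=1+\nu(p,H)+\nu(p,H')$. Choose a wall $H''$, equal to $H'$ or separating $H$ from $H'$,
such that no wall separates $H$ from $H''$. A wall meeting $H$ and $H'$ meets $H''$. Choose a
chamber $p_1$ adjacent to $H$ on the side containing $H'$, and a chamber $p_2$ adjacent to $H'$
on the side not containing $H$, with $\nu(p,p_1)\leqslant\nu(p,H)+1$ and
$\nu(p,p_2)\leqslant\nu(p,H')+1$. Then $p_1$ lies between $H$ and $H''$, and
$\nu(p_1,H'')\leqslant\nu(p_1,p_2)\leqslant2D$. So it is enough to consider the case where no
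wall separates $H$ from $H'$, and to prove b) for chambers $p$ lying between these walls.

Let $\alpha,\beta$ be the roots of $H,H'$ that are positive between the two walls, and put
$v=\alpha+\beta$. After a translation by $W$ we may assume that $\alpha$ and $\beta$ are
positive roots and that, subject to this, the height of $v$ is minimal. By
Proposition~\ref{known}, $\kappa=-\langle\alpha,\beta\rangle\geqslant1$. Hence
$\langle v,\alpha\rangle=\langle v,\beta\rangle\leqslant0$. If $\langle v,\alpha_t\rangle>0$,
then $t\alpha$ and $t\beta$ are positive and $tv$ has smaller height. Therefore the functional
$f=-\langle v,\,\cdot\,\rangle$ is non-negative on positive roots. It follows by induction on
$\ell(w)$ that $wv-v$ is a non-negative combination of simple roots for all $w\in W$.

Suppose that the wall of a positive root $\gamma$ separates $H$ from the chamber $1$. Then
$\langle\alpha,\gamma\rangle\geqslant1$, so $\langle\beta,\gamma\rangle\leqslant-1$. This wall
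is thus disjoint from $H'$ and does not separate $H'$ from $1$. Hence it separates $H$ from
$H'$, a contradiction. We conclude that $H\in\El(1)$, and similarly $H'\in\El(1)$. Only finitely
many pairs remain, so from now on constants may depend on the pair. We take $c=1$.

We have $f\neq0$. Indeed, by the Perron--Frobenius theorem, an irreducible Coxeter group is
affine if the radical of its form contains a non-zero vector with non-negative coefficients.
Fix $s$ with $f(\alpha_s)>0$. By \eqref{descent} there is $\eta>0$ such that $f(\gamma)=0$ or
$f(\gamma)\geqslant\eta$ for every positive root $\gamma$.

If the wall $G$ of a positive root $\gamma$ meets $H$ and $H'$, then $f(\gamma)<2$. So the
coefficient of $\alpha_s$ in $\gamma$ is bounded. By \eqref{descent}, $\gamma=w\alpha_t$ where
$w$ is given by a word with a bounded number of letters $s$. The chamber $w$ is adjacent to $G$
and $\nu(w)$ is bounded. This proves a).

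Now let $p$ lie between $H$ and $H'$. Define a point $\xi$ of the chamber $p$ by letting
$\xi(\gamma)$ be the height of $p^{-1}\gamma$. Then $\xi(\alpha),\xi(\beta)>0$, and
$\xi(wv)>0$ for all $w\in W$. Apply the reflections $r_\alpha,r_\beta,r_\alpha,\ldots$ to $\xi$
in turn, and write the point obtained after $n$ steps as
$$\xi_n=\xi-\lambda_n\langle\alpha,\,\cdot\,\rangle-\mu_n\langle\beta,\,\cdot\,\rangle .$$
When $r_\alpha$ is applied to a point that is positive on $\alpha$, the value on $\alpha$
becomes negative and the value on $v$ does not decrease. The same is true for $\beta$. By
induction, each step after the first adds at least $2\xi(v)$ to $\mu_n$ or to $\lambda_n$,
alternately. Let $n$ be odd. Then $\xi_n(\alpha)=\xi(\alpha)-\lambda_n+\kappa\mu_n<0$, so
$\lambda_n>\mu_n\geqslant(n-1)\xi(v)$. Similarly $\mu_{n+1}>\lambda_{n+1}=\lambda_n$. Hence the
segment from $\xi_n$ to $\xi_{n+1}$ contains the point $\zeta=\xi+\lambda_nf$.

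Fix an odd $n$ with $n-1\geqslant1/(2\eta^2)$. If $\gamma$ is a positive root with
$f(\gamma)>0$, then $0<\xi(r_\gamma v)=\xi(v)+2f(\gamma)\xi(\gamma)$, and so
$$\zeta(\gamma)>\Big((n-1)\eta-\frac1{2\eta}\Big)\xi(v)\geqslant0 .$$
Let $q$ be a chamber whose closure contains $\zeta$. We have shown that $f$ vanishes on the
roots of all walls separating $1$ from $q$. Hence $q\in W_{S\setminus\{s\}}$ and
$\nu(q)\leqslant1$. On the other hand, $r_\alpha$ and $r_\beta$ move $p$ by at most $2D$, so the
chambers of $\xi_n$ and $\xi_{n+1}$ are within $2(n+1)D$ of $p$. No wall separates $q$ from
both of them, so $q$ lies on a minimal gallery joining them. Thus
$\nu(p,q)\leqslant6(n+1)D$, and b) follows.
\end{proof}

\begin{proposition}\label{criterion}
For every $d$ there is $N(d)$ with the following property. Assume that $u$ has a prefix $u_1$
and a suffix $u_2$, both of length at most $d$ and of defect $\delta(u)$. If
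$\nu(u)>N(d)$, then $u$ is a barrier.
\end{proposition}
\begin{proof}
An element with $\nu(u)>1$ has full support. Suppose that $z=x\cdot u\cdot y$ has defect
$\delta(u)$ and that some $m\leqslant z$ satisfies neither $m\geqslant x$ nor $m\leqslant xu$.
We must bound $\nu(u)$ in terms of $d$.

Some wall $H$ separates $1$ from $x$ but not from $m$. Some wall $H'$ separates $1$ from $m$ but
not from $xu$, and so it separates $xu$ from $z$. The chambers $1,x,m,z$ realize all four
choices of sides of $H$ and $H'$. Hence these walls meet. By Lemma~\ref{shield}, there is a wall
$H_1$ separating $xu_1$ from both $x$ and $H$. Symmetrically, there is a wall $H_1'$ separating
$xuu_2^{-1}$ from both $xu$ and $H'$. Put $c=c(H,H_1)$ and $c'=c(H',H_1')$.

Call a wall $G$ separating $x$ from $xu$ \emph{inner} if it separates neither $x$ from $xu_1$
nor $xuu_2^{-1}$ from $xu$. This excludes at most $2d$ walls. An inner wall $G$ separates a
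point of $H$ from a point of $H'$. Since $H\cup H'$ is connected, $G$ meets $H$ or $H'$. Assume
that it meets $H$. A minimal gallery from $x$ to $xu$ through $xu_1$ crosses $G$ after $H_1$, so
$G$ has points on both sides of $H_1$. Hence $G$ meets $H_1$, and $\nu(c,G)\leqslant C$. If $G$
meets $H'$, then in the same way $\nu(c',G)\leqslant C$.

By Proposition~\ref{known} and Ramsey's theorem there is $n_0$ such that any $n_0$ walls include
three pairwise disjoint ones. Put $D=n_0+2d$; we may assume that $\ell(u)\geqslant D$. Every
chamber $p$ on a minimal gallery from $x$ to $xu$ is within $D$ of three pairwise disjoint inner
walls. Two of them are within $C$ of $c$, or two are within $C$ of $c'$. Apply
Lemma~\ref{twowalls}~b) to these two walls, once with $p$ and once with $c$ or $c'$. It shows
that $p$ is within $R=C(1+2D)+C(1+2C)$ of $c$ or of $c'$. So the gallery lies in the union of
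two balls of radius $R$, and $\nu(u)\leqslant4R+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $k=\min\delta(L)$. As $L$ is prime and sincere, it contains an element $u$ of full support
and defect $k$. It also contains products $u*h_1*u*\cdots*h_n*u$ for all $n$. These have defect
$k$, prefix $u$ and suffix $u$. By \eqref{cofinal} and Lemma~\ref{unbounded}, the value of $\nu$
on them tends to infinity. So Proposition~\ref{criterion} applies for large $n$.
\end{proof}

Theorem~\ref{exist} also holds for the infinite dihedral group, since there all intervals
$[1,z]$ are chains.

\section{The quiver $Q(W)$}\label{quiver}

In this section and the next two, $W$ is indefinite or infinite dihedral. An element $w$ is
\emph{wide} if $w=u_1*u_2$ for barriers $u_1,u_2$ of defect $\delta(w)$. Wide elements are
barriers, and an element with a wide factor of the same defect is wide.

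For $0\leqslant n\leqslant\ell(z)$, let $a_n(z)$ be the meet and $b_n(z)$ the join of all
elements of length $n$ in the lattice $[1,z]$. Both are non-decreasing in $n$. Let
$n'\geqslant n$ be the least integer, if there is one, for which $a_n(z)^{-1}b_{n'}(z)$ is wide
and of defect $\delta(z)$. We call
$$[p,q]=[a_n(z),b_{n'}(z)]$$
the \emph{window of $z$ at level $n$}. Its \emph{upper level} is $n'$ and its \emph{type} is the
pair $(p^{-1}q,\,n-\ell(p))$. If the window exists at some level, then it exists at all lower
levels. Moreover $n'$, $p$ and $q$ are non-decreasing in $n$.

We say that $z$ \emph{begins with} $e=(w,i)$ if $[1,w]$ is its window at level $i$. We say that
$z$ \emph{ends with} $e'=(w',i')$ if $z=x\cdot w'$ and $[x,z]$ is its window at level
$\ell(x)+i'$. If both hold and $d=\ell(x)+i'-i\geqslant0$, then $z$ is a \emph{segment of degree
$d$ from $e$ to $e'$}.

The \emph{vertices} of $Q(W)$ are the pairs $(w,i)$ such that $[1,w]$ is the window of $w$ at
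level $i$. The \emph{arrows} from $e$ to $e'$ are the segments of degree $1$ from $e$ to $e'$.
The quiver is the disjoint union of the subquivers $Q_k$ formed by the vertices $(w,i)$ with
$\delta(w)=k$.

The next lemma says that what lies to the left of a window is independent of what lies to its
right.

\begin{lemma}\label{markov}
The type of every window is a vertex. Let $(w,i)$ be a vertex, with upper level $j$, and let
$z=x\cdot w\cdot y$ have defect $\delta(w)$. Then $[x,xw]$ is the window of $z$ at level
$n=\ell(x)+i$ if and only if
\begin{enumerate}
\item[(L)] every $m\leqslant x\cdot w$ with $\ell(m)\geqslant n$ satisfies $m\geqslant x$, and
\item[(R)] every $m\leqslant w\cdot y$ with $\ell(m)\leqslant j$ satisfies $m\leqslant w$.
\end{enumerate}
In this case the windows of $z$ at levels $\leqslant n$ are those of $x\cdot w$. The windows of
$z$ at levels $\geqslant n$ are the translates by $x$ of the windows of $w\cdot y$ at levels
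$\geqslant i$.
\end{lemma}
\begin{proof}
Let $[x,xw]$ be any window of $z$, at level $n=\ell(x)+i$ and with upper level $n'=\ell(x)+j$.
Then for all $m\leqslant z$
\begin{equation}\label{squeeze}
\ell(m)\geqslant n\ \Longrightarrow\ m\geqslant x,\qquad\qquad
\ell(m)\leqslant n'\ \Longrightarrow\ m\leqslant xw .
\end{equation}
So all elements of $[1,z]$ with lengths between $n$ and $n'$ lie in $[x,xw]$. This gives
$$a_n(z)=x\,a_i(w),\qquad b_{\ell(x)+t}(z)=x\,b_t(w)\quad\text{for }i\leqslant t\leqslant j.$$
Hence $(w,i)$ is a vertex with upper level $j$, and (L) and (R) hold. Conversely, since $w$ is a
barrier, (L) and (R) imply \eqref{squeeze}. The same formulas then show that $[x,xw]$ is the
window at level $n$.

By \eqref{squeeze}, the intervals $[1,z]$ and $[1,xw]$ have the same elements of length at most
$n'$. These elements determine the windows at levels $\leqslant n$. Similarly, $[1,z]$ and
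$[x,z]$ have the same elements of length at least $n$, and these determine the windows at
levels $\geqslant n$.
\end{proof}

In particular, (L) means that $x\cdot w$ ends with $(w,i)$, and (R) means that $w\cdot y$ begins
with $(w,i)$. These conditions persist when $x$ is replaced by a suffix and $y$ by a prefix.

\begin{proposition}\label{free}
The paths of length $d$ from $e$ to $e'$ in $Q(W)$ are in bijection with the segments of degree
$d$ from $e$ to $e'$. Concatenation of paths at a vertex $(w,i)$ corresponds to $\circ_w$.
\end{proposition}
\begin{proof}
A segment of degree $0$ from $e=(w,i)$ is $w$ itself, and then $e'=e$. Let $x\cdot w$ be a
segment from $e$ to $f=(w,i)$ and let $w\cdot y$ be a segment from $f$ to $e'$, of degrees $d_1$
and $d_2$. By Proposition~\ref{glue} and Lemma~\ref{markov}, $z=x\cdot w\cdot y$ is a segment of
degree $d_1+d_2$ from $e$ to $e'$, and $[x,xw]$ is its window $d_1$ levels above the initial
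one. So $z$ and $d_1$ determine $f$ and the two segments. Conversely, every segment of degree
$d_1+d_2$ has a window at that level, and by Lemma~\ref{markov} this window cuts it into
segments of degrees $d_1$ and $d_2$. The result follows by induction on $d$.
\end{proof}

From now on we identify paths with segments. Multiplication in $M$ may change the windows near
the ends of an element, so we single out the elements for which it does not. For a vertex $e$
of $Q_k$ put
\begin{align*}
X_e&=\{x:\ \delta(x)=k\text{ and every element of }M*x\text{ of defect }k\text{ ends with }e\},\\
Y_e&=\{y:\ \delta(y)=k\text{ and every element of }y*M\text{ of defect }k\text{ begins with }e\}.
\end{align*}
A subinterval $[p',q']$ of $[1,z]$ is a \emph{barrier in $z$} if $p'^{-1}q'$ is a barrier of
defect $\delta(z)$.

\begin{lemma}\label{stable}
Let $[p,q]$ be a window of $z$ of type $e$, with level $n$ and upper level $n'$. If there is a
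barrier $[p',q']$ in $z$ with $\ell(q')\leqslant n$, then $q\in X_e$. If there is one with
$\ell(p')\geqslant n'$, then $p^{-1}z\in Y_e$.
\end{lemma}
\begin{proof}
Assume that $\ell(q')\leqslant n$ and let $g\cdot q$ have defect $\delta(z)$. By
Proposition~\ref{glue}, the product $g\cdot z$ is defined and has the same defect. Take
$m\leqslant g\cdot z$ with $\ell(m)\geqslant\ell(g)+n$. Either $m\geqslant gp'$, or
$m\leqslant gq'$ and then $m=gq'$. In both cases $m=g\cdot m'$ with $m'\leqslant z$ and
$\ell(m')\geqslant n$. Hence $m\geqslant gp$, which proves (L) for $g\cdot q$. The second
assertion follows by the symmetric argument, which proves (R).
\end{proof}

\begin{lemma}\label{pairing}
Let $e,e'$ be vertices of $Q_k$, and let $y\in Y_e$, $x\in X_{e'}$. Then either $y*x\in I_k$, or
$y*x$ is a path of positive length from $e$ to $e'$.
\end{lemma}
\begin{proof}
If $z=y*x$ has defect $k$, then it begins with $e=(w,i)$ and ends with $e'=(w',i')$. Suppose
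that the level of the latter window is at most $i$. Since windows are monotone, both are equal
to $[1,z]$. Then $y=x=z$, so $z$ is an idempotent of full support. This contradicts
\eqref{cofinal}, because $W$ is infinite.
\end{proof}

We note that all arguments in this and the following sections remain valid if the word
``barrier'' is reserved for the elements having a factor of the same defect that satisfies the
hypotheses of Proposition~\ref{criterion}. With that convention the quiver depends on the choice
of $N(d)$, but a finite computation decides whether given data form a vertex or an arrow.

\section{Irreducible representations and prime ideals of $K[M]$}\label{irreducible}

A representation $E$ of a quiver $Q$ consists of vector spaces $E_e$, indexed by the vertices,
and a linear map $E_{e'}\to E_e$ for every arrow from $e$ to $e'$. Thus $\bigoplus_eE_e$ is a
left module over the path algebra $KQ$. We call $E$ \emph{non-trivial} if some arrow acts by a
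non-zero map.

We will use the standard correspondences attached to a Morita context
$\Lambda=\left(\begin{smallmatrix}A&X\\Y&B\end{smallmatrix}\right)$ of unital algebras.
The simple $A$-modules $V$ not annihilated by $XY$ correspond bijectively to the simple
$B$-modules $E$ not annihilated by $YX$. They correspond when $V\oplus E$ is a simple
$\Lambda$-module, and they then have isomorphic endomorphism rings. This follows from
\cite[Section~6.2]{Green}, applied to the two diagonal idempotents. Moreover,
$P\mapsto\{b\in B:XbY\subseteq P\}$ is a bijection between the primes of $A$ not containing $XY$
and the primes of $B$ not containing $YX$, see \cite[Section~3.6]{MR}. It takes the annihilator
of $V$ to that of $E$.

Fix $k$ and let $e$ run over the vertices of $Q_k$. Put
\begin{equation}\label{context}
A=K[M]/K[I_k],\quad B=K1+KQ_k,\quad X=\bigoplus_eK[X_e],\quad Y=\bigoplus_eK[Y_e].
\end{equation}
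The products $A\times X\to X$, $Y\times A\to Y$ and $Y\times X\to B$ are given by $*$, with
elements of $I_k$ read as zero. The last of these is defined by Lemma~\ref{pairing}. The products
$X\times B\to X$, $B\times Y\to Y$ and $X\times Y\to A$ are given by $\circ_w$ if the two
factors meet at the same vertex $(w,i)$, and are zero otherwise.

Let us check that $X$ is closed under the action of $B$. Take $x\in X_e$, where $e=(w,i)$, and
a path $\gamma$ from $e$ to $e'$. By Proposition~\ref{glue}, $x\circ_w\gamma$ has defect $k$. If
$h*(x\circ_w\gamma)=(h*x)\circ_w\gamma$ has defect $k$, then so does $h*x$, which therefore ends
with $e$. By Lemma~\ref{markov}, $(h*x)\circ_w\gamma$ ends with $e'$. Hence
$x\circ_w\gamma\in X_{e'}$. The argument for $Y$ is symmetric. Since $*$ and the operations
$\circ_w$ associate, Proposition~\ref{free} shows that \eqref{context} is a Morita context.

\begin{theorem}\label{main}
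Let $W$ be an indefinite or infinite dihedral Coxeter group and let $K$ be any field. The
contexts \eqref{context} induce bijections
\begin{enumerate}
\item[1)] between the isomorphism classes of sincere simple $K[M]$-modules and those of
non-trivial simple representations of $Q(W)$;
\item[2)] between the sincere prime ideals of $K[M]$ and the prime ideals of $KQ(W)$ that do not
contain all arrows.
\end{enumerate}
A simple module corresponds to a representation of $Q_k$ if and only if $k$ is the least defect
of an element of $M$ that does not annihilate it.
\end{theorem}
\begin{proof}
A simple representation of $Q(W)$ is supported on a single $Q_k$. Likewise, a prime of $KQ(W)$
contains all but one of the summands $KQ_k$. Since annihilators of simple modules are prime, it
is enough to prove two claims.

\medskip
\noindent\emph{Claim 1. A prime $P$ of $K[M]$ is sincere with $\min\delta(M\setminus P)=k$ if and
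only if it contains $I_k$ and its image in $A$ does not contain $XY$.}

The ideal $XY$ is spanned by elements of full support and defect $k$, which gives one
implication. For the other, let $L=M\setminus P$. By Theorem~\ref{exist}, $L$ contains a barrier
$u$ of defect $k$, and hence a wide element $w=u*h*u$ of defect $k$. Choose $q_1=w$ and
$q_{t+1}=q_t*h_t*w\in L$ for $t\geqslant1$. These elements have defect $k$ and suffix $w$. They
form a chain in the weak order, and their lengths are unbounded by \eqref{cofinal}.

Choose three of them, $q<q'<z$, whose consecutive lengths differ by at least $\ell(w)$. Then
$[qw^{-1},q]$ and $[zw^{-1},z]$ are barriers in $z$. Let $n=\ell(q')-\ell(w)$. We have
$a_n(z)\leqslant q'w^{-1}$ and $b_{\ell(q')}(z)\geqslant q'$. As $w$ is wide, $z$ has a window
at level $n$, and its upper level $n'$ satisfies
$$\ell(q)\leqslant n\leqslant n'\leqslant\ell(q')\leqslant\ell(zw^{-1}).$$
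By Lemma~\ref{stable}, this window expresses $z$ as a product of an element of $X$ and an
element of $Y$. Since $z\in L$, the claim follows.

\medskip
\noindent\emph{Claim 2. A prime $P'$ of $B$ contains $YX$ if and only if it contains all arrows.}

By Lemma~\ref{pairing}, $YX$ lies in the ideal generated by the arrows. Suppose that an arrow
$\alpha$ starting at $e=(w,i)$ is not in $P'$. By primeness there are paths
$\alpha\pi_1\alpha\pi_2\cdots\alpha\notin P'$ with arbitrarily many factors $\alpha$. So some
product $z$ of $4\ell(w)$ closed paths at $e$, all of positive length, is not in $P'$. We show
that $z\in YX$.

Among the windows of $z$ of type $e$ we can choose $[p_t,q_t]$, $0\leqslant t\leqslant4$, with
$p_0=1$, $q_4=z$ and $\ell(q_t)\leqslant\ell(p_{t+1})$. Write $w=u_1*u_2$ with barriers
$u_1,u_2$ of defect $k$, and put
$$y=p_2\cdot u_1,\qquad o=q_2u_2^{-1},\qquad x=o^{-1}z=u_2\cdot(q_2^{-1}z).$$
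Then $z=y*x$. As $[p_2,y]$ is a barrier in $z$ and $\ell(q_1)\leqslant\ell(p_2)$, we have
$q_1\leqslant y$. So $y$ begins with $e$ and contains the barrier $[p_1,q_1]$. The upper level
of its initial window is at most $\ell(q_0)\leqslant\ell(p_1)$, and Lemma~\ref{stable} gives
$y\in Y_e$. Similarly, the barrier $[o,q_2]$ shows that $p_3\geqslant o$. So $x$ ends with $e$
and contains the barrier $o^{-1}[p_3,q_3]$. As $\ell(q_3)\leqslant\ell(p_4)$,
Lemma~\ref{stable} gives $x\in X_e$. Hence $z\in YX$.
\end{proof}

\section{Dimensions of the irreducible representations}\label{dimensions}

Let $E$ be a non-trivial simple representation of $Q_k$ and let $V(E)$ be the corresponding
$K[M]$-module. The \emph{sandwich matrix} $P_E$ has block rows indexed by the pairs $(e,y)$ with
$y\in Y_e$, and block columns indexed by the pairs $(e',x)$ with $x\in X_{e'}$. Its entry is the
map $E_{e'}\to E_e$ given by the path $y*x$, or zero if $y*x\in I_k$. The following description
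is parallel to that in \cite[Section~5]{Wiertel}.

\begin{proposition}\label{rank}
The module $V(E)$ is the column space of $P_E$, on which $h\in M$ acts by taking the block column
of $x$ to that of $h*x$ (to zero if $h*x\in I_k$). In particular, $\dim V(E)$ is the rank of
$P_E$. If $\bigoplus_eE_e$ is finite dimensional, then so is $V(E)$.
\end{proposition}
\begin{proof}
Since $V(E)\oplus E$ is simple, $V(E)=XE$ and no non-zero vector of $V(E)$ is annihilated by $Y$.
This proves the first two assertions.

Let $E$ be finite dimensional, and let $d$ be the largest $\ell(w)$ over the vertices $(w,i)$ in
its support. We consider only rows and columns at these vertices, and we may discard the
finitely many columns with $\ell(x)<2d$. Let $\sigma(x)$ be the set of walls in $\El(1)$ that
separate $1$ from $x$. If some wall separates $1$ from both $g^{-1}$ and $x$, then so does a wall
in $\El(1)$. Hence $g$ and $\sigma(x)$ determine whether $\ell(gx)=\ell(g)+\ell(x)$. Multiplying
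letter by letter, we see that $y*x=y'\cdot x$, where $y'$ depends only on $y$ and $\sigma(x)$.

If $y*x$ is a path from $e$ to $e'$, then the level $\ell(y')+d$ lies between its initial and
final levels. Cut the path at this level, and let $f=(w,i)$ be the vertex at the cut. The
corresponding window ends at $y'\cdot x_1$, where $x=x_1\cdot x_2$ and $\ell(x_1)=d-i+\ell(w)$.
The two pieces are the path $y'\cdot x_1$ from $e$ to $f$ and the path $w\cdot x_2$ from $f$ to
$e'$. Conversely, if these two are paths and $x_1$ has this length, then their concatenation is
$y*x$, cut at this level.

Consequently each entry of $P_E$ is a sum over the triples $(\sigma,f,x_1)$, where
$\sigma\subseteq\El(1)$, $f=(w,i)$ is in the support of $E$, and $\ell(x_1)=d-i+\ell(w)$. The
summand is the product of two maps. The first is the action of $y'\cdot x_1$, with $y'$ computed
from $y$ and $\sigma$. The second is the action of $w\cdot x_2$ if $\sigma=\sigma(x)$, and is
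zero otherwise. Each map is taken to be zero if the required path does not exist. The first
does not depend on the column, and the second does not depend on the row. As there are finitely
many triples, $P_E$ has finite rank.
\end{proof}

The next result shows that free algebras cannot be avoided in the classification.

\begin{proposition}\label{wild}
If $W$ is indefinite, then the closed paths at some vertex of $Q(W)$ form a free monoid of rank
at least $2$. Hence the set of finite dimensional simple $K\langle a,b\rangle$-modules not
annihilated by both $a$ and $b$ embeds into the set of finite dimensional simple $K[M]$-modules.
\end{proposition}
\begin{proof}
Apply Claim~1 to the augmentation ideal. For $k=\min\delta(M)$ we obtain a vertex $e$ of $Q_k$
and elements $x\in X_e$, $y\in Y_e$. Since $I_k=\emptyset$, every $y*h*x$ is a closed path at
$e$. Multiplication by a generator of $M$ is at most two-to-one. So the map $h\mapsto y*h*x$ has
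fibres of bounded size, and it increases $\ell$ by a bounded amount. If there were at most one
closed path at $e$ of each length, then $W$ would have linear growth. But $W$ contains a
non-abelian free group \cite{Harpe}.

So there are two different closed paths $\gamma_1,\gamma_2$ of positive length that visit $e$
only at their ends. Let them act as $a$ and $b$ on the given module, and let the other free
generators of $eKQ_ke$ act as zero. The resulting module is $E_e$ for a unique simple
representation $E$. Let $\pi$ be a path of positive length that visits $e$ only at its end and
is not a terminal part of $\gamma_1$ or $\gamma_2$. Then $\pi E_e$ generates a subrepresentation
that vanishes at $e$, so $\pi E_e=0$. Hence $E$ is finite dimensional, and
Proposition~\ref{rank} applies.
\end{proof}

\section{Irreducible representations of a free product of idempotents}\label{example}

The construction is easiest to follow when $|S|\geqslant2$ and $m_{st}=\infty$ for all
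$s\neq t$. The elements of $M$ are then the words without equal neighbouring letters, and every
interval $[1,z]$ is a chain. The set $\El(p)$ consists of the walls adjacent to $p$, so
$\delta(z)=0$ for $z\neq1$. The barriers are the words of full support. A word is wide if it has
the form $u_1su_2$, where $u_1s$ and $su_2$ have full support. The vertices of $Q(W)$ are the
pairs $(w,0)$, where $w$ is wide and has no proper wide prefix. There is an arrow from $(w,0)$
to $(w',0)$ exactly when deleting the first letter of $w$ leaves a prefix of $w'$.

Let $S=\{s,t\}$ and let $K$ be algebraically closed. The quiver is a cycle with two vertices
$sts$, $tst$ and two arrows $stst$, $tsts$. Its non-trivial simple representations are indexed by
the scalar $\lambda\in K^*$ by which the cycle acts. Every row of the sandwich matrix is
proportional to the row of $sts$ or of $stst$, and every column to the column of $sts$ or of
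$tsts$. We have $sts*sts=ststs$, while the other three products equal $stststs$. So the rank is
that of
$$\begin{pmatrix}\lambda&\lambda^2\\ \lambda^2&\lambda^2\end{pmatrix}.$$
We recover the familiar list for two idempotents: a two-dimensional representation for each
$\lambda\neq0,1$, and the trivial representation for $\lambda=1$. The other three
one-dimensional representations are not sincere.

\section{Representations of arbitrary $0$-Hecke and Hecke--Kiselman algebras}

The support of a simple module may have affine components, so we need the affine case in the
form of a Morita context. The next proposition restates part of the known affine theory;
compare the groups $\Omega_J(\Gamma)$ in \cite{HN}. We include a short proof.

\begin{proposition}\label{affine}
Let $W$ be irreducible affine and let $L\subseteq M$ be a sincere prime subset. There is $u\in L$
such that $D_L=L\cap(u*M)\cap(M*u)$ is a monoid under $\circ_u$ that embeds into a free abelian
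group of finite rank.
\end{proposition}
\begin{proof}
Write $W=W(R)\ltimes\mathbb ZR^\vee$, where $R$ is a finite root system in a Euclidean space with
scalar product $(\ ,\ )$. For each class of parallel walls count those that separate $1$ from
$z$, and list these numbers as $c_1(z)\leqslant c_2(z)\leqslant\cdots$. They do not increase on
passing to a factor. Let $c_1,\ldots,c_d$ be those that are bounded on $L$. Any two elements of
$L$ are factors of a third. So we can choose $u\in L$ of least defect such that
$c_1(u),\ldots,c_d(u)$ are maximal and $c_{d+1}(u)$ is as large as we please. Let
$\Psi\subseteq R$ be the set of roots of the $d$ classes with the smallest counts for $u$.

Fix a point $o$ in the alcove $1$ and put $\mu=uo-o$. For $\alpha\in R$, the number
$|(\alpha,\mu)|$ differs from the corresponding count by less than $1$. Hence the projection of
$\mu$ onto the span of $\Psi$ is bounded independently of the choice of $u$. Let $\lambda$ be the
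projection of $\mu$ onto $\Psi^\perp$. If $c_{d+1}(u)$ is large enough, then for all
$\alpha\notin\Psi$ the number $(\alpha,\lambda)$ is non-zero and has the sign of $(\alpha,\mu)$.
In particular $\Psi=R\cap\lambda^\perp$ is a parabolic subsystem.

Let $z=t\cdot u\in D_L$ and let $\bar t$ be the linear part of $t$. We have $c_i(z)=c_i(u)$ for
$i\leqslant d$, and $u$ is both a prefix and a suffix of $z$. It follows that $\bar t\Psi=\Psi$
and that no wall of a class in $\Psi$ separates $1$ from $t$. A minimal gallery crosses parallel
walls in one direction only, so $(\alpha,\mu)$ and $(\alpha,\bar t\mu)$ have the same sign for
$\alpha\notin\Psi$. Thus $\lambda$ and $\bar t\lambda$ lie in the same face of a Weyl chamber.
Therefore $\bar t\lambda=\lambda$ and $\bar t\in W(\Psi)$. So $t$ belongs to the stabilizer
$\Omega$, in $W(\Psi)\ltimes\mathbb ZR^\vee$, of the alcove of $\Psi$ containing $o$. This
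stabilizer meets $W(\Psi)\ltimes\mathbb Z\Psi^\vee$ trivially, and hence it embeds into the free
abelian group $\mathbb ZR^\vee/\mathbb Z\Psi^\vee$.

If also $z'=t'\cdot u\in D_L$, then $z\circ_uz'=t\cdot t'\cdot u$ by Proposition~\ref{glue}. It
remains to see that this element lies in $L$. Choose $h$ with $z*h*z'\in L$. Then
$z''=u*h*u\in D_L$. As $\Omega$ is abelian,
$$z*h*z'=z\circ_uz''\circ_uz'=z''\circ_uz\circ_uz'.$$
So $z\circ_uz'$ is a factor of an element of $L$. The map $z\mapsto t$ is the required embedding.
\end{proof}

Fix such an element $u$ for every $L$, and let $G_L$ be the group of quotients of $D_L$. The
operations $*$ and $\circ_u$, with elements outside $L$ read as zero, define a Morita context
\begin{equation}\label{context2}
A=K[M]/K[M\setminus L],\quad B=K[D_L],\quad X=K[L\cap(M*u)],\quad Y=K[L\cap(u*M)].
\end{equation}

Call a simple module \emph{algebraic} if its endomorphism ring is algebraic over $K$. Every
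finite dimensional simple module is algebraic. If $K$ is uncountable, then so is every simple
module over an algebra of countable dimension, and the word can be omitted below.

\begin{theorem}\label{general}
Let $(W,S)$ be any Coxeter system of finite rank and let $K$ be a field. The isomorphism classes
of algebraic simple $K[M]$-modules are in bijection with the following data:
\begin{enumerate}
\item[1)] a subset $J\subseteq S$; we denote the indefinite components of $W_J$ by
$W_1,\ldots,W_a$ and the affine components by $W_1',\ldots,W_b'$;
\item[2)] a sincere prime subset $L_i\subseteq M(W_i')$ for each $i=1,\ldots,b$;
\item[3)] an isomorphism class of algebraic simple modules $E$ over
$$KQ(W_1)\otimes\cdots\otimes KQ(W_a)\otimes K[G_{L_1}\times\cdots\times G_{L_b}]$$
such that some arrow of each quiver acts on $E$ by a non-zero map.
\end{enumerate}
\end{theorem}
\begin{proof}
For a simple module $V$ let $J=\{s\in S:sV\neq0\}$. Then $V$ is a sincere module over
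$K[M(W_J)]$, which is the tensor product of the algebras of the components of $W_J$. The factors
commute, so the annihilator of $V$ in each of them is a sincere prime. In a finite component the
longest element is a zero of the monoid. By \eqref{cofinal} it does not annihilate $V$, so the
whole component acts as the identity and can be omitted. For each indefinite component the
annihilator determines a number $k$, and for each affine component it determines a set $L_i$.

Fix these data and take the tensor product of the corresponding contexts \eqref{context} and
\eqref{context2}. A tensor product of ideals annihilates a simple module if and only if one of
the ideals does. So Claims~1 and~2 apply to each indefinite factor separately. For the same
reason, an element $z\in D_{L_i}$ annihilates the module $E$ corresponding to $V$ if and only if
it annihilates $V$; here we use that $XzY$ is the ideal generated by $z$ in \eqref{context2}.
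Every $v\in L_i$ is a factor of an element $u*h*v*h'*u$ of $D_{L_i}$. Hence no element of $L_i$
annihilates $V$ if and only if no element of $D_{L_i}$ annihilates $E$. These conditions also
ensure, respectively, that the ideals $XY$ and $YX$ of \eqref{context2} act non-trivially.

Finally, $D_{L_i}$ is central, so its elements act by endomorphisms of $E$. When these are
non-zero and algebraic, their inverses are polynomials in them. Thus the action extends uniquely
to $G_{L_i}$, and passing between $D_{L_i}$ and $G_{L_i}$ changes neither the submodules nor the
endomorphisms.
\end{proof}

This can be put in the form of the Clifford--Munn--Ponizovskii theorem for finite monoids, see
\cite[Chapter~5]{Steinberg}.

\begin{corollary}
For every $0$-Hecke monoid $M$ of finite rank there is a family of semigroups $T_\lambda$, each a
direct product of finitely many free semigroups and a free abelian group of finite rank, with
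the following property. Over any field, the algebraic simple modules of $M$ are in bijection
with the disjoint union of the sets of algebraic simple modules of the $T_\lambda$.
\end{corollary}
\begin{proof}
Enumerate the vertices of each quiver. For $E$ as in Theorem~\ref{general}, let $e_j$ be the
first vertex of $Q(W_j)$ that does not annihilate $E$. The closed paths of positive length at
$e_j$ that avoid the earlier vertices form a free semigroup $F_j$. Factor out the earlier
vertices and pass to the corner algebra of $e_1\otimes\cdots\otimes e_a$. By simplicity, some
arrow of $Q(W_j)$ acts non-trivially on $E$ exactly when some element of $F_j$ acts non-trivially
on the corner of $E$. So the modules with given $J$, $L_i$ and $e_j$ correspond to the algebraic
simple modules of $F_1\times\cdots\times F_a\times G_{L_1}\times\cdots\times G_{L_b}$.
\end{proof}

If $W$ is right-angled and the characteristic of $K$ is not $2$, then $s\mapsto(1+s)/2$ defines
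an isomorphism $K[M]\simeq K[W]$. So these results also parametrize the irreducible
representations of the group $W$ itself. We end with the Hecke--Kiselman quotients.

\begin{corollary}
Let $\Theta$ be a finite mixed graph and let $W$ be the Coxeter group of its underlying graph.
The algebraic simple $K[\HK_\Theta]$-modules correspond to those data of Theorem~\ref{general}
that satisfy the following condition. For every arrow $s\to t$ of $\Theta$ lying in an infinite
component of $W_J$, and all basis elements $x\in X$, $y\in Y$ of the context of that component,
the elements
$$y*s*t*x\qquad\text{and}\qquad y*s*t*s*x$$
act equally on $E$. For an indefinite component, each of these elements is a path or zero.
\end{corollary}
\begin{proof}
The module $V$ factors through $\HK_\Theta$ if and only if $g=s*t-s*t*s$ annihilates it for
every arrow $s\to t$. This is automatic if $s\notin J$ or $t\notin J$, or if $s$ and $t$ lie in a
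finite component. In any Morita context, $g$ annihilates $V$ if and only if $YgX$ annihilates
$E$. As in the proof of Theorem~\ref{general}, this can be tested in the tensor factor
containing $g$.
\end{proof}

\end{document}
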